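\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Po}{\mathrm{Po}}
\newcommand{\Var}{\mathrm{Var}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{On the number of solutions of random satisfiability formulas:\\
concentration without sharp thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $Z$ count the solutions of a random $k$-SAT formula on $n$ variables, at a
clause density for which $\pp\{Z=0\}=O((\log n)^{-1-\gamma})$ with $\gamma>0$.
Abbe and Montanari proved that $(1/n)\log Z$ converges in probability to a
constant, except perhaps at countably many densities. We give a short,
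self-contained proof, valid for every $k\ge2$, which shows that no density has
to be excepted. It also covers their family of general constraint satisfaction
problems, under fewer hypotheses.

The proof applies interpolation to the event that a random subset of the cube
contains a solution, and then uses Chebyshev's inequality for a sum of
independent variables. It needs no sharp threshold theorem and no bound on the
scaling window.
\end{abstract}

\section{Introduction and main results}

A random $k$-satisfiability ($k$-SAT) formula with $n$ variables and about
$\alpha n$ clauses is typically satisfiable when the density $\alpha$ is small,
and unsatisfiable when it is large. Friedgut \cite{Fri} showed that the change is
abrupt. That it occurs at a density $\alpha_{\rm s}(k)$ independent of $n$ was
proved for $k=2$ in \cite{CR,Goe}, for large $k$ by Ding, Sly and Sun \cite{DSS},
and recently for all $k\ge3$ by Carenini \cite{Car}, with a second proof by
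OpenAI \cite{OAI,Gam}.

Below the threshold, one can ask how many solutions there are. Write
$F(n,\alpha)$ for the random formula and $Z(F)$ for the number of solutions of
$F$. Statistical physics predicts that, for some constant $\phi_s(\alpha)$,
\begin{equation}\label{eq:goal}
\frac1n\log Z(F(n,\alpha))\longrightarrow\phi_s(\alpha)\qquad\text{in probability.}
\end{equation}
(Throughout, $\log$ is to base $2$.) Abbe and Montanari \cite{AM} proved
\eqref{eq:goal} for all but countably many $\alpha<\alpha^*$. Here $\alpha^*$ is
the supremum of the densities at which the probability of unsatisfiability is
$O((\log n)^{-1-\gamma})$ for some $\gamma>0$. The limit has since been computed,
by much longer arguments, for $k=2$ \cite{ACH}, in the Gibbs uniqueness regime
\cite{CCG}, and below condensation for large $k$ \cite{HLY}. We know of no other
proof that covers the whole range of \cite{AM}.

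In this paper we give an elementary proof of \eqref{eq:goal} for \emph{every}
$\alpha<\alpha^*$. The same argument proves the extension in \cite{AM} to other
constraint satisfaction problems. There too it removes the exceptional set, and
it uses only one of the two hypotheses on the clauses.

The obstacle to \eqref{eq:goal} is that one clause can destroy all the solutions,
so bounded-difference inequalities say nothing useful about $\log Z$. The proof in
\cite{AM} has three parts. Friedgut's theorem, with a delicate perturbation
argument, gives a sharp threshold in $\alpha$ for the event $\{Z<2^{n\phi}\}$.
Interpolation gives the convergence of $(1/n)\E\log(1+Z)$. Finally, the threshold
in $\alpha$ is converted into a threshold in $\phi$, and this creates the
exceptional set. For satisfiability itself and $k\ge3$, the recent papers
\cite{Car,OAI} replace Friedgut's theorem with polynomial bounds on the width of
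the transition.

We dispense with the first and third parts altogether, because interpolation can
compare \emph{distributions} as well as means. Keep each assignment independently
with probability about $1/t$. The resulting set $S$ contains a solution roughly
when $Z\ge t$. For fixed $S$, the existence of a solution in $S$ is a
satisfiability question, and interpolation for it comes down to the convexity of
$x\mapsto x^k$. It follows that, up to small errors, $\log Z$ stochastically
dominates a sum of independent copies of $\log Z$ for smaller formulas. The law of
large numbers then shows that $(1/n)\log Z$ is rarely much below its mean. A
bounded variable with this property is also rarely much above its mean.

The ingredients have a long history. Interpolation is due to Guerra and Toninelli
\cite{GT}, and was brought to sparse models by Franz and Leone \cite{FL}. We use
the clause-by-clause form with frozen variables, which Bayati, Gamarnik and Tetali
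\cite{BGT} applied to the probability of satisfiability, that is, to the case
$S=\{0,1\}^n$. Measuring a set by intersecting it with a random set is familiar
from complexity theory \cite{Sto,VV}. Our last step is a version, with error terms,
of the Kesten--Hammersley weak law for superconvolutive sequences \cite{Ham}, and
the errors are summed over dyadic scales as in \cite{dBE,AM}. What we add is the
use of the random set inside the interpolation, and the observation that the
resulting inequality already forces concentration.

\section{Random $k$-SAT}

Fix $k\ge2$. A $k$-clause is a disjunction of $k$ literals on distinct variables.
On $n$ variables there are $N=2^k\binom nk$ of them.

\begin{definition}
The formula $F(n,\alpha)$ contains each $k$-clause independently with probability
$\alpha n/N$. As in \cite{AM}, put
\begin{align*}
P_n(\alpha,\phi)&:=\pp\{Z(F(n,\alpha))<2^{n\phi}\},\\
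\alpha^*&:=\sup\big\{\alpha:\ P_n(\alpha,0)=O((\log n)^{-1-\gamma})
\text{ for some }\gamma>0\big\}.
\end{align*}
\end{definition}

The main result is Theorem 1 of \cite{AM}, with an empty exceptional set.

\begin{thm}\label{thm:main}
There is a function $\phi_s:[0,\alpha^*)\to[0,1]$ such that, for every
$\alpha\in[0,\alpha^*)$ and every $\e>0$,
\[
\lim_{n\to\infty}P_n(\alpha,\phi_s(\alpha)-\e)=0,\qquad
\lim_{n\to\infty}P_n(\alpha,\phi_s(\alpha)+\e)=1.
\]
\end{thm}

The proof starts from a general comparison principle. A \emph{constraint} is any
Boolean function on $\{0,1\}^n$. It \emph{kills} a set $A\subseteq\{0,1\}^n$ if it
is false at every point of $A$. We write $\Po(\lambda)$ for a Poisson variable of
mean $\lambda$.

\begin{lemma}\label{lem:compare}
Let $\delta\ge0$, and let $C,C'$ be random constraints such that
\[
\pp\{C\text{ kills }A\}\le\pp\{C'\text{ kills }A\}+\delta
\qquad\text{for every nonempty }A\subseteq\{0,1\}^n.
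\]
Let $Z$ count the assignments that satisfy $\Po(\lambda)$ independent copies of
$C$, and define $Z'$ likewise from $C'$. Then, for every $t>0$,
\[
\pp\{Z<t\}\le\pp\{Z'<n^2t\}+\lambda\delta+2/n .
\]
\end{lemma}

We use it to compare one large formula with several small ones.

\begin{lemma}\label{lem:blocks}
For $n\ge k$, let $Z_n$ count the solutions of $\Po(\alpha n)$ independent uniform
$k$-clauses on $n$ variables. There is a constant $K=K(k,\alpha)$ such that,
whenever $n=n_1+\dots+n_r$ with all $n_i\ge k$, and $t>0$,
\begin{equation}\label{eq:blocks}
\pp\{Z_n<t\}\le\pp\{W<n^2t\}+Kr^2n^{-1/4},
\end{equation}
where $W$ is the product of independent copies of $Z_{n_1},\dots,Z_{n_r}$.
\end{lemma}

The remaining step makes no reference to formulas.

\begin{lemma}\label{lem:lln}
Let $Z_n\in\{0,1,\dots,2^n\}$, $n\ge k$, be any random variables that satisfy the
inequalities \eqref{eq:blocks} for some constant $K$. Suppose that
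$\pp\{Z_n=0\}=O((\log n)^{-1-\gamma})$ with $\gamma>0$. Then $(1/n)\log Z_n$
converges in probability to a constant in $[0,1]$.
\end{lemma}

The three lemmas and Theorem \ref{thm:main} are proved in Sections
\ref{sec:p1} and \ref{sec:p2}.

\begin{remark}
Known results give $\alpha^*=\alpha_{\rm s}(k)$, so Theorem \ref{thm:main} applies
at every density below the satisfiability threshold. We do not use this fact. For
$k=2$, see \cite[Remark 2]{AM}. For $k\ge3$, draw clauses consisting of $k$
independent uniform literals, and let $T_n$ be the largest $m\le2^{k+1}n$ for which
the first $m$ clauses have a common solution. By \cite{OAI}, in the form given in
\cite[Section 3]{Gam}, $T_n/n\to\alpha_{\rm s}(k)$ in probability and
$\Var\,T_n=O(n^{1+2/k})$. For $\alpha<\alpha'<\alpha_{\rm s}(k)$, the first
$\lceil\alpha'n\rceil$ clauses are therefore unsatisfiable with probability
$O(n^{2/k-1})$. Conditioning on no clause repeating a variable costs a constant
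factor. The conditioned formula can be coupled to contain $F(n,\alpha)$ with
probability $1-O(1/n)$, so $P_n(\alpha,0)=O(n^{2/k-1})$.
\end{remark}

\section{A general family of random CSP's}

We now turn to the constraint satisfaction problems (CSP's) of
\cite[Section 3]{AM}, writing the two values of a variable as $0,1$ instead of
$\pm1$.

\begin{definition}
Let $\mu$ be a distribution on functions $\varphi:\{0,1\}^k\to\{0,1\}$. A
\emph{$\mu$-clause} on a set $V$ of variables is the constraint
$\varphi(x_{v_1},\dots,x_{v_k})$, where $\varphi\sim\mu$, the $v_j$ are uniform in
$V$, and all these choices are independent. The formula $F(n,\alpha,\mu)$ consists
of $\lfloor\alpha n\rfloor$ independent $\mu$-clauses on $n$ variables. Define
$\alpha^*(\mu)$ as $\alpha^*$ was defined, with this formula in place of
$F(n,\alpha)$.
\end{definition}

For a probability measure $\nu$ on $\{0,1\}^l$, take independent
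$\xi_1,\dots,\xi_k\sim\nu$ and $\varphi\sim\mu$, and set
\[
\Gamma_l(\nu):=\pp\big\{\varphi(\xi_1^{(j)},\dots,\xi_k^{(j)})=0
\text{ for all }j=1,\dots,l\big\}.
\]
Hypothesis H2 of \cite{AM} is that $\Gamma_l$ is convex for every $l\ge1$. It is
verified there for $k$-SAT, $k$-NAE-SAT, hypergraph $2$-coloring, and $k$-XOR-SAT
with $k$ even.

\begin{thm}\label{thm:csp}
If $\mu$ satisfies H2, then for every $\alpha\in[0,\alpha^*(\mu))$ the variable
$(1/n)\log Z(F(n,\alpha,\mu))$ converges in probability to a constant in $[0,1]$.
\end{thm}

This strengthens Theorem 4 of \cite{AM}, which excludes countably many densities
and assumes a further hypothesis, H1, in order to obtain a sharp threshold. The
proof is in Section \ref{sec:p3}.

\section{Proofs}

We use the standard total variation bound
\begin{equation}\label{eq:tv}
d_{\rm TV}(\Po(\lambda),\Po(\lambda'))\le|\sqrt\lambda-\sqrt{\lambda'}|.
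\end{equation}
It follows by integrating in $\lambda$, since $M\sim\Po(\lambda)$ satisfies
$\frac12\sum_j|\partial_\lambda\pp\{M=j\}|=\E|M-\lambda|/(2\lambda)\le1/(2\sqrt\lambda)$.

\subsection{Proofs of Lemma \ref{lem:compare} and Lemma \ref{lem:blocks}}
\label{sec:p1}

\begin{proof}[Proof of Lemma \ref{lem:compare}]
Fix $S\subseteq\{0,1\}^n$, and say that a formula \emph{misses} $S$ if none of its
solutions lies in $S$. Fix $m$, and let $H_j$ consist of $j$ copies of $C$ and
$m-j$ copies of $C'$, all independent. Build $H_j$ and $H_{j-1}$ so that they share
$m-1$ constraints. Condition on these, and let $A$ be the set of points of $S$
that satisfy them. Each of the two formulas misses $S$ exactly when its one
remaining constraint kills $A$. The hypothesis holds trivially for empty $A$ as
well, so
\[
\pp\{H_j\text{ misses }S\}\le\pp\{H_{j-1}\text{ misses }S\}+\delta .
\]
Hence $\pp\{H_m\text{ misses }S\}\le\pp\{H_0\text{ misses }S\}+m\delta$.

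Now average over $m\sim\Po(\lambda)$, and over a random set $S$ that contains each
point independently with probability $1-e^{-\theta}$. A formula with $z$ solutions
misses this set with probability $e^{-\theta z}$. Therefore
\[
\E\,e^{-\theta Z}\le\E\,e^{-\theta Z'}+\lambda\delta\qquad\text{for all }\theta>0.
\]
Take $\theta=1/(nt)$. The lemma follows because, for every $z\ge0$,
\[
\one\{z<t\}-1/n\ \le\ e^{-z/(nt)}\ \le\ \one\{z<n^2t\}+1/n. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:blocks}]
Split the variables into blocks $V_1,\dots,V_r$ of sizes $n_1,\dots,n_r$. To draw
$C'$, choose $i$ with probability $n_i/n$ and then a uniform $k$-clause on $V_i$.
Of $\Po(\alpha n)$ copies of $C'$, the blocks receive independent $\Po(\alpha n_i)$
numbers, so the number of solutions is distributed as $W$. Let $C$ be a uniform
$k$-clause on all $n$ variables with probability $1-\eta$, and the constant
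``true'' otherwise, where $\eta=n^{-3/4}$. (This thinning serves only to absorb the
error caused by the variables of a clause being distinct.)

Let $A\subseteq\{0,1\}^n$ be nonempty, and call a variable \emph{frozen} if it is
constant on $A$. Suppose that $f_i$ variables of $V_i$ are frozen, and put
$f=\sum_if_i$ and $\rho=f/n$. A clause kills $A$ exactly when its $k$ variables are
frozen and each carries the sign that makes its literal false. Thus
\[
2^k\,\pp\{C\text{ kills }A\}=(1-\eta)\frac{\binom fk}{\binom nk}\le(1-\eta)\rho^k .
\]
Write $x_+=\max(x,0)$ and $d=rk/n$. Jensen's inequality and then the tangent line
at $\rho$, both for the convex function $x\mapsto x_+^k$, give
\[
2^k\,\pp\{C'\text{ kills }A\}
=\sum_i\frac{n_i}{n}\frac{\binom{f_i}k}{\binom{n_i}k}
\ge\sum_i\frac{n_i}n\Big(\frac{f_i-k}{n_i}\Big)_+^k
\ge(\rho-d)_+^k\ge\rho^k-kd\rho^{k-1}.
\]
By the AM--GM inequality, and since $2k-2\ge k$ and $\rho\le1$,
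\[
kd\rho^{k-1}\le\eta\rho^{2k-2}+k^2d^2/\eta\le\eta\rho^k+k^4r^2n^{-5/4}.
\]
So Lemma \ref{lem:compare} applies with $\delta=k^4r^2n^{-5/4}$ and
$\lambda=\alpha n$.

Finally, $\Po(\alpha n)$ copies of $C$ amount to $\Po((1-\eta)\alpha n)$ uniform
clauses. By \eqref{eq:tv}, the law of their number of solutions is within
$\eta\sqrt{\alpha n}=\sqrt\alpha\,n^{-1/4}$ of the law of $Z_n$ in total variation.
This proves \eqref{eq:blocks} with $K=\alpha k^4+\sqrt\alpha+2$.
\end{proof}

\subsection{Proofs of Lemma \ref{lem:lln} and Theorem \ref{thm:main}}
\label{sec:p2}

\begin{proof}[Proof of Lemma \ref{lem:lln}]
Fix $\e\in(0,1)$, and put
\[
Y_n=\frac1n\log\max(Z_n,1)\in[0,1],\qquad\psi_n=\E Y_n,\qquad
\phi=\limsup_{n\to\infty}\psi_n .
\]

\emph{Step 1: doubling barely lowers the mean.} Let $n=2b$, and apply
\eqref{eq:blocks} with two blocks of size $b$ and $t=2^{ny}$, where $0<y\le1$. With
$X=(1/n)\log\max(W,1)\le1$, it reads
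\[
\pp\{Y_n\ge y\}\ge\pp\{X-(2\log n)/n\ge y\}-4Kn^{-1/4}.
\]
Integrating over $y$ gives $\psi_{2b}\ge\E X-O(b^{-1/4})$. Unless $W=0$, the
variable $X$ is the average of two copies of $Y_b$. Hence
$\E X\ge\psi_b-2\pp\{Z_b=0\}$, and
\[
\psi_{2b}\ge\psi_b-O((\log b)^{-1-\gamma}).
\]
The total loss along $b_0,2b_0,4b_0,\dots$ is
$O\big(\sum_{j\ge0}(j+\log b_0)^{-1-\gamma}\big)$, which tends to $0$ as
$b_0\to\infty$. Choosing a large $b_0$ with $\psi_{b_0}\ge\phi-\e/2$, we get
\begin{equation}\label{eq:good}
\psi_b\ge\phi-\e\qquad\text{for all }b\in\{b_0,2b_0,4b_0,\dots\}.
\end{equation}

\emph{Step 2: the lower tail.} Fix an integer $R\ge2/\e$. For each large $n$, choose
$b$ as in \eqref{eq:good} with $Rb\le n<2Rb$, and let $r=\lfloor n/b\rfloor$. Split
$n$ into $r-1$ blocks of size $b$ and one block of size in $[b,2b)$, and let $W$ be
the corresponding product. Since $r<2R$ and $b\to\infty$, we have $\pp\{W=0\}\to0$.
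If $W\ne0$, then $W\ge2^{nU}$, where
\[
U=\frac bn\sum_{i=1}^{r-1}Y_b^{(i)}
\]
and the $Y_b^{(i)}$ are the independent copies of $Y_b$ given by the first $r-1$
blocks. We have $\E U\ge(1-2/R)\psi_b\ge\phi-2\e$ and
$\Var\,U\le r(b/n)^2\le1/R$. As $n^2\le2^{\e n}$ for large $n$, inequality
\eqref{eq:blocks} and Chebyshev's inequality give
\[
\pp\{Z_n<2^{n(\phi-4\e)}\}\le\pp\{U<\phi-3\e\}+o(1)\le\frac1{R\e^2}+o(1).
\]
Since $R$ can be arbitrarily large, the left side tends to $0$.

\emph{Step 3: the upper tail.} Step 2 holds for every $\e\in(0,1)$, so
$\E(\phi-Y_n)_+\to0$. By the definition of $\phi$, the nonnegative quantity
\[
\E|Y_n-\phi|=(\psi_n-\phi)+2\,\E(\phi-Y_n)_+
\]
therefore has upper limit $0$. This proves the lemma, because $Y_n=(1/n)\log Z_n$
with probability tending to $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Set $\phi_s(0)=1$, and let $0<\alpha<\alpha^*$. Adding clauses cannot create
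solutions, so $P_n(\alpha,0)$ is nondecreasing in $\alpha$. Hence
$P_n(\alpha,0)=O((\log n)^{-1-\gamma})$ for some $\gamma>0$.

Let $\lambda=-N\ln(1-\alpha n/N)$. Among $\Po(\lambda)$ independent uniform
clauses, each $k$-clause appears independently with probability $\alpha n/N$, so
erasing repetitions produces $F(n,\alpha)$. Moreover
$\lambda=\alpha n+O(n^2/N)=\alpha n+O(1)$. By \eqref{eq:tv}, the law of
$Z(F(n,\alpha))$ is within $O(n^{-1/2})$ in total variation of the law of the
variable $Z_n$ of Lemma \ref{lem:blocks}. In particular
$\pp\{Z_n=0\}=O((\log n)^{-1-\gamma})$. By Lemmas \ref{lem:blocks} and
\ref{lem:lln}, $(1/n)\log Z_n$ converges in probability to a constant
$\phi_s(\alpha)\in[0,1]$, and hence so does $(1/n)\log Z(F(n,\alpha))$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:csp}}\label{sec:p3}

\begin{proof}
The case $\alpha=0$ is trivial, so let $0<\alpha<\alpha^*(\mu)$. Let $Z_n$ now count
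the solutions of $M\sim\Po(\alpha n)$ independent $\mu$-clauses on $n$ variables.
Given blocks $V_1,\dots,V_r$ as before, let $C$ be a $\mu$-clause on all the
variables. Let $C'$ be a $\mu$-clause on $V_i$, where $i$ is chosen with
probability $n_i/n$.

For $A=\{x^{(1)},\dots,x^{(l)}\}$, let $\nu_i$ be the law of
$(x^{(1)}_v,\dots,x^{(l)}_v)$ for $v$ uniform in $V_i$. By H2,
\[
\pp\{C\text{ kills }A\}=\Gamma_l\Big(\sum_i\frac{n_i}n\nu_i\Big)
\le\sum_i\frac{n_i}n\Gamma_l(\nu_i)=\pp\{C'\text{ kills }A\}.
\]
Lemma \ref{lem:compare} with $\delta=0$ gives \eqref{eq:blocks} with $K=2$.

Next, choose $\alpha'>\alpha$ and $\gamma>0$ such that $F(n,\alpha',\mu)$ is
unsatisfiable with probability $O((\log n)^{-1-\gamma})$. Since
$\pp\{M>\lfloor\alpha'n\rfloor\}=O(1/n)$, the same bound holds for $\pp\{Z_n=0\}$.
By Lemma \ref{lem:lln}, $(1/n)\log Z_n$ converges in probability to a constant
$\phi\in[0,1]$.

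It remains to fix the number of clauses. Let $m=\lfloor\alpha n\rfloor$ and
$F=F(n,\alpha,\mu)$. By monotonicity in the number of clauses,
\begin{align*}
\pp\{M\ge m\}\,\pp\{Z(F)<2^{n(\phi-\e)}\}&\le\pp\{Z_n<2^{n(\phi-\e)}\}\to0,\\
\pp\{M\le m\}\,\pp\{Z(F)\ge2^{n(\phi+\e)}\}&\le\pp\{Z_n\ge2^{n(\phi+\e)}\}\to0
\end{align*}
for every $\e>0$. Both $\pp\{M\ge m\}$ and $\pp\{M\le m\}$ tend to $1/2$ by the
central limit theorem, and the theorem follows.
\end{proof}

\end{document}
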